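\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\SRad}{\mathtt{SRad}}
\newcommand{\SRate}{\mathtt{SRate}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of polynomial Hilbert--Schmidt stability\\
for the lamplighter group}
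\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dogon and Vidick that the
lamplighter group is Hilbert--Schmidt stable with polynomial bounds. Their tower
decomposition is replaced by one random ordering of a finite set, and the rest of the
argument is linear algebra. The proof also lowers the upper bound on the stability radius
from $r^{21}$ to $r^2$.
\end{abstract}

\section{Introduction}

Equip the $d\times d$ complex matrices with the \emph{normalized Hilbert--Schmidt norm}
\[
\hs{X}=\sqrt{\tr(X^*X)},\qquad \tr=\tfrac1d\Tr .
\]
A group is \emph{Hilbert--Schmidt stable} if unitaries which nearly satisfy its relations
in this norm lie near unitaries which satisfy them exactly, uniformly in $d$. For the
\emph{lamplighter group}
\[
\Gamma=\Z/2\wr\Z=\langle a,t\mid a^2,\ [a,t^{-i}at^i]\ (i\geq1)\rangle ,
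\]
which is not finitely presented, a quantitative statement must say both how many relations
are tested and how accurately. We prove the following.

\begin{theorem}\label{thm:main}
Given $\kappa>0$, put $M=3\lceil 24\kappa^{-2}\rceil$ and $\eps=\kappa/(70M^2)$. Suppose
that $A,T\in U(d)$, for some $d\geq1$, satisfy
\[
\hs{A^2-1}\leq\eps\qquad\text{and}\qquad
\hs{[A,T^{-i}AT^i]}\leq\eps\quad(0\leq i<M).
\]
Then there are $\widetilde A,\widetilde T\in U(d)$ with $\widetilde A^2=1$ and
$[\widetilde A,\widetilde T^{-i}\widetilde A\widetilde T^i]=0$ for every $i\in\Z$, such
that
\[
\hs{A-\widetilde A}\leq\kappa,\qquad \hs{T-\widetilde T}\leq\kappa .
\]
\end{theorem}

Qualitative stability of $\Gamma$ is due to Levit and Lubotzky \cite{LL} for permutations,
and to Levit and Vigdorovich \cite{LV} for unitaries. The first quantitative result is that
of Dogon and Vidick \cite[Theorem 1.1]{DV}. They reach the conclusion above by testing the
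relations with $0\leq i\leq 2M'$ to precision $c\kappa^7/M'^2$, where
$M'=\lceil C\kappa^{-21}\rceil$ and $C,c$ are universal constants.
Theorem~\ref{thm:main} contains their theorem, with $C=2^{26}$ and $c=2^{-13}$. Indeed, for
$\kappa\geq2$ one can take $\widetilde A=\widetilde T=1$, while for $\kappa<2$ we have
$M\leq84\kappa^{-2}\leq M'$ and $c\kappa^7/M'^2\leq\eps$. The number of relations thus
drops from order $\kappa^{-21}$ to $\kappa^{-2}$, and the precision is relaxed from order
$\kappa^{49}$ to $\kappa^5$.

For the stability rate and stability radius growth \cite{BM,DLV,DV}, recalled in
Definition~\ref{def:rate}, we obtain the next bounds.

\begin{theorem}\label{thm:rate}
Let $S=\{a,t\}$. There are universal constants $C,c>0$ such that
\[
\SRate^{S,r}_\Gamma(\kappa)\geq c\kappa^7
\qquad\text{whenever $0<\kappa\leq2$ and $r\geq C\kappa^{-2}$.}
\]
In particular, $\SRad^S_\Gamma(r)=O(r^2)$ as $r\to\infty$.
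\end{theorem}

In \cite[Theorem 1.2]{DV} the exponents are $70$ for the rate and $21$ for the radius. The
radius grows at least linearly \cite[Appendix A]{DV}, and we do not determine its exact
order.

\subsection*{On the proof}

We begin as in \cite{DV}: finitely many conjugates $T^{-i}AT^i$ are replaced by commuting
involutions. Their joint eigenspaces are indexed by binary words, and $T$ approximately
shifts the words. From this point, \cite{DV} decomposes the full shift into towers. The
approximately periodic sequences are covered first. The others are covered by means of a
marker lemma of Naryshkin, which rests on Linial's coloring algorithm and on work of
Bernshteyn. The interaction of the two coverings is then estimated, and short and high
towers are corrected separately. We replace all of this by two elementary steps.

\paragraph{Random periodization.}
We attach a periodic sequence to every word, in a way that usually commutes with the shift
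(Proposition~\ref{prop:per}). The rule is to sample one of $n$ heavily overlapping
subwords and extend it periodically. The sampling is Broder's min-hash \cite{Broder}, with
repeated subwords labelled by their occurrence number. Shifting changes just one of the $n$
labelled subwords, so it changes the sample with probability $O(1/n)$, whether or not the
word is periodic. The sampled subword may occur in several places, but by an easy case of
the Fine--Wilf theorem \cite{FW} all of them give the same extension.

Selecting positions of a text by minimal hash values is a standard device in string
algorithms, known as winnowing or minimizers \cite{SWA,RHHMY}. The closest construction we
know is that of the synchronizing sets of Kempa and Kociumaka \cite{KK}, in which periodic
regions are treated separately. Minimal periodic extensions are also used in
\cite[Section 6.1]{DV}.

\paragraph{Rounding without loss.}
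After the eigenspaces are grouped by their periodic sequences, $T$ approximately permutes a
family of orthogonal subspaces. Their dimensions need not agree. The rounding lemma of
\cite[Section 3.1]{DV} cuts all levels of a tower down to a common dimension, with an error
that depends on the height. We instead travel once around each cycle of the permutation,
discarding lines where the dimension falls and adding lines where it rises
(Lemma~\ref{lem:round}). This loses only a constant factor, so we need no control of
heights and no further invariance estimates.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} proves two known facts about matrices, and
Section~\ref{sec:round} proves the rounding lemma. Section~\ref{sec:main} deduces
Theorem~\ref{thm:main} from Proposition~\ref{prop:per}, whose proof occupies
Section~\ref{sec:per}. Theorem~\ref{thm:rate} follows in Section~\ref{sec:rate}. None of
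the proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Standing notations}
\begin{itemize}
\item We fix $d$ and write $\cH=\mathbb C^d$. All Hilbert spaces are finite-dimensional.
For operators between any of them, $\tr$ and $\hs{\cdot}$ are normalized by this same $d$.
\item For operators, $[X,Y]=XY-YX$. An \emph{involution} is a self-adjoint unitary, and a
\emph{line} is a one-dimensional subspace.
\item A \emph{projection-valued measure} (PVM) is a finite family $(Q_s)$ of pairwise
orthogonal projections, possibly zero, with sum $1$. By \emph{Pythagoras} we mean the
identities $\hs{X}^2=\sum_s\hs{Q_sX}^2=\sum_s\hs{XQ_s}^2$.
\end{itemize}

\subsection{Correcting an isometry}

\begin{lemma}\label{lem:polar}
Let $V:\cK\to\cL$ be an isometry, and let $R$ be a projection on $\cL$ of rank at least
$\dim\cK$. Then there is an isometry $W:\cK\to R\cL$ with
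$\hs{V-W}^2\leq2\hs{(1-R)V}^2$.
\end{lemma}

\begin{proof}
By the rank assumption, in the polar decomposition $RV=W|RV|$ we may take $W$ to be an
isometry into $R\cL$. Then $W^*V=W^*RV=|RV|$. Since $0\leq|RV|\leq1$,
\[
\hs{V-W}^2=2\tr(1-|RV|)\leq2\tr(1-|RV|^2)=2\hs{(1-R)V}^2. \qedhere
\]
\end{proof}

\subsection{Almost commuting involutions}

A sharper form of the next lemma is quoted in \cite{DV} from \cite{CRSV,CVY}. We include a
proof to keep the paper self-contained. Its second half follows the orthogonalization
argument of \cite{JNVWY,dlS}.

\begin{lemma}\label{lem:commute}
Let $A_1,\dots,A_m$ be involutions on $\cH$ with $\hs{[A_i,A_j]}\leq\gamma$ for all $i,j$.
Then there are commuting involutions $B_1,\dots,B_m$ on $\cH$ with
$\hs{A_i-B_i}\leq4m^{3/2}\gamma$.
\end{lemma}

\begin{proof}
Put $P_j(\pm1)=(1\pm A_j)/2$, and $K_x=P_m(x_m)\cdots P_1(x_1)$ for $x\in\{\pm1\}^m$. As
$\sum_xK_x^*K_x=1$, the map $V\xi=(K_x\xi)_x$ is an isometry from $\cH$ to
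$\cL=\bigoplus_x\cH$. Let $Z_i$ be the involution of $\cL$ which multiplies the summand
$x$ by $x_i$, and let $Y_i=VA_i-Z_iV$. Since $P_i(x_i)A_i=x_iP_i(x_i)$, the $x$-component
of $Y_i$ is
\[
K_xA_i-x_iK_x=\sum_{j<i}P_m(x_m)\cdots P_{j+1}(x_{j+1})\,[P_j(x_j),A_i]\,
P_{j-1}(x_{j-1})\cdots P_1(x_1).
\]
Fix $j$ and sum the squared norm of the $j$-th term over $x$. Pythagoras removes the outer
projections one at a time, leaving $\sum_\pm\hs{[P_j(\pm1),A_i]}^2\leq\gamma^2$. The
triangle inequality now gives $\hs{Y_i}\leq m\gamma$.

Let $\Pi=VV^*$, and let $D$ be its block diagonal part. The $(x,y)$-block of $[Z_i,\Pi]$
is $(x_i-y_i)\Pi_{xy}$, and $[Z_i,\Pi]=VY_i^*-Y_iV^*$. Hence
\[
\hs{\Pi-D}^2\leq\tfrac14\sum_i\hs{[Z_i,\Pi]}^2\leq m^3\gamma^2 .
\]
Diagonalize each block of $D$, and let $R$ project onto the span of those $d$ of the
resulting eigenvectors which have the largest eigenvalues. The eigenvalues of $D$ lie in
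$[0,1]$ and sum to $d$, so the sum of the $d$ largest is at least the sum of all their
squares. As $R$ is block diagonal, $\tr(R\Pi)=\tr(RD)\geq\tr(D^2)$. Therefore
\[
\hs{(1-R)V}^2=1-\tr(R\Pi)\leq\hs{\Pi}^2-\hs{D}^2=\hs{\Pi-D}^2\leq m^3\gamma^2 .
\]
Lemma~\ref{lem:polar} gives an isometry $W$ of $\cH$ onto $R\cL$ with
$\hs{V-W}\leq\sqrt2\,m^{3/2}\gamma$. Every $Z_i$ preserves $R\cL$, so the operators
$B_i=W^*Z_iW$ are commuting involutions, and
\[
\hs{A_i-B_i}=\hs{WA_i-Z_iW}\leq\hs{Y_i}+2\hs{V-W}\leq4m^{3/2}\gamma. \qedhere
\]
\end{proof}

\section{Approximately permuted subspaces}\label{sec:round}

A unitary which approximately permutes the summands of an orthogonal decomposition is close
to one which exactly permutes the summands of a finer decomposition.

\begin{lemma}[Rounding]\label{lem:round}
Let $(Q_s)_{s\in\Sigma}$ be a PVM on $\cH$, let $\sigma$ be a permutation of $\Sigma$, and
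let $T\in U(d)$. Then $\cH$ is an orthogonal sum of subspaces, called \emph{pieces}, each
contained in some $Q_s\cH$, and there is a unitary $\widetilde T$ which permutes the pieces
and satisfies
\[
\hs{T-\widetilde T}^2\leq6\sum_{s\in\Sigma}\hs{(1-Q_{\sigma s})TQ_s}^2 .
\]
\end{lemma}

\begin{proof}
Write $\cH_s=Q_s\cH$, $d_s=\dim\cH_s$ and $\eta_s=\hs{(1-Q_{\sigma s})TQ_s}^2$. We have
$d_s/d=\hs{Q_{\sigma s}TQ_s}^2+\eta_s\leq d_{\sigma s}/d+\eta_s$, so the fall in dimension
$k_s=\max(d_s-d_{\sigma s},0)$ satisfies
\begin{equation}\label{eq:fall}
k_s/d\leq\eta_s .
\end{equation}

Consider a cycle of $\sigma$. Number its elements $0,\dots,p-1$ so that $\sigma s=s+1$
modulo $p$ and $d_0$ is the least dimension on the cycle. We successively split each
$\cH_s$ into orthogonal pieces: one \emph{core} $\cC_s$ of dimension $d_0$ (possibly zero),
and $d_s-d_0$ lines. Start with $\cC_0=\cH_0$.

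Suppose that $\cH_s$ has been split. Mark $k_s$ of its lines as \emph{discarded}; there are
enough of them because $d_{s+1}\geq d_0$. The sum $\cK_s$ of the other pieces of $\cH_s$
has dimension at most $d_{s+1}$. Lemma~\ref{lem:polar} gives an isometry
$W_s:\cK_s\to\cH_{s+1}$ with
\begin{equation}\label{eq:step}
\hs{T|_{\cK_s}-W_s}^2\leq2\eta_s .
\end{equation}
If $s<p-1$, split $\cH_{s+1}$ into the core $\cC_{s+1}=W_s\cC_s$, the images under $W_s$ of
the lines that were not discarded, and arbitrary orthogonal \emph{new} lines spanning
$\cH_{s+1}\ominus W_s\cK_s$. If $s=p-1$, then all lines of $\cH_s$ were discarded, and $W_s$
maps $\cC_s$ onto $\cH_0=\cC_0$.

Do this for every cycle. Together, the $W_s$ map the orthogonal complement of the discarded
lines isometrically onto the orthogonal complement of the new lines, taking pieces onto
pieces. Hence there are as many new lines as discarded ones. Matching them in any way
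extends $\bigoplus_sW_s$ to a unitary $\widetilde T$ which permutes the pieces. Each
discarded line contributes at most $4/d$ to $\hs{T-\widetilde T}^2$, so \eqref{eq:fall} and
\eqref{eq:step} give
\[
\hs{T-\widetilde T}^2\leq\sum_s(2\eta_s+4k_s/d)\leq6\sum_s\eta_s. \qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $\kappa,M,\eps,A,T$ be as in Theorem~\ref{thm:main}. Put
\[
n=M/3=\lceil24\kappa^{-2}\rceil,\qquad I=\{-n,\dots,2n-1\},\qquad\Omega=\{\pm1\}^I .
\]
For words $x,y\in\Omega$, say that $y$ \textbf{\emph{follows}} $x$ if $y_i=x_{i+1}$
whenever $i,i+1\in I$.

\subsection{From approximate representations to pairs of words}

Let $A'$ be the involution obtained by moving each eigenvalue $z$ of $A$ to a nearest point
of $\{\pm1\}$. The other point is at distance at least $1$ from $z$, so $z$ moves by at
most $|z^2-1|$. Thus $\hs{A-A'}\leq\eps$. By unitary invariance of the norm, the $M$
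involutions $A_i=T^{-i}A'T^i$, $i\in I$, satisfy
$\hs{[A_i,A_j]}\leq\eps+4\hs{A-A'}\leq5\eps$. Lemma~\ref{lem:commute} provides commuting
involutions $B_i$ with
\[
\hs{A_i-B_i}\leq\delta\coloneqq20M^{3/2}\eps\qquad(i\in I).
\]
Let $(E_x)_{x\in\Omega}$ be their joint spectral PVM, so that $B_i=\sum_xx_iE_x$. By
Pythagoras,
\[
\mu(x,y)=\hs{E_yTE_x}^2
\]
is a probability measure on $\Omega\times\Omega$. For $i,i+1\in I$ we have
$E_y(B_iT-TB_{i+1})E_x=(y_i-x_{i+1})E_yTE_x$ and $A_iT=TA_{i+1}$, whence
\[
4\,\mu\{y_i\neq x_{i+1}\}=\hs{B_iT-TB_{i+1}}^2\leq4\delta^2 .
\]
A union bound over $i$ yields
\begin{equation}\label{eq:follow}
\mu\{y\text{ does not follow }x\}\leq M\delta^2=400M^4\eps^2\leq\kappa^2/12 .
\end{equation}

\subsection{From words to true representations}

Let $L$ be the left shift on $\{\pm1\}^\Z$, so $(Ls)_i=s_{i+1}$. It permutes the finite set
$\Per$ of periodic sequences of period at most $2n$. The only combinatorial input is the
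following statement, proved in Section~\ref{sec:per}.

\begin{proposition}[Random periodization]\label{prop:per}
There is a random map $f:\Omega\to\Per$ such that:
\begin{enumerate}
\item always, $f(x)_0=x_0$ for all $x\in\Omega$;
\item if $y$ follows $x$, then $\Pr[f(y)\neq Lf(x)]\leq2/(n+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrate (ii) against $\mu$ and use \eqref{eq:follow}. This shows that some outcome $f$,
which we now fix, satisfies
\[
\mu\{f(y)\neq Lf(x)\}\leq\frac{\kappa^2}{12}+\frac2{n+1}\leq\frac{\kappa^2}6 .
\]
Define a PVM by $Q_s=\sum_{x:\,f(x)=s}E_x$ for $s\in\Per$. By Pythagoras,
\[
\sum_{s\in\Per}\hs{(1-Q_{Ls})TQ_s}^2=\mu\{f(y)\neq Lf(x)\}\leq\kappa^2/6 .
\]
Lemma~\ref{lem:round}, with $\sigma=L$, splits $\cH$ into pieces and gives a unitary
$\widetilde T$ permuting them, with $\hs{T-\widetilde T}\leq\kappa$.

Take $\widetilde A=B_0$. This is an involution, and
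$\hs{A-\widetilde A}\leq\eps+\delta\leq21M^2\eps\leq\kappa$. By (i) we have
$\widetilde A=\sum_ss_0Q_s$, so $\widetilde A$ acts as a scalar on each piece. Since
$\widetilde T$ permutes the pieces, so does $\widetilde T^i$, and therefore
$\widetilde T^{-i}\widetilde A\widetilde T^i$ also acts as a scalar on each piece, for
every $i\in\Z$. Hence all these operators commute.
\end{proof}

\section{Random periodization}\label{sec:per}

\subsection{Windows and their periodic extensions}

For $x\in\Omega$ and $0\leq k\leq n$, the $k$-th \textbf{\emph{window}} of $x$ is the word
$x^{(k)}\in\{\pm1\}^{2n}$ given by
\[
x^{(k)}_i=x_{i-k}\qquad(0\leq i<2n).
\]
For $w=(w_0,\dots,w_{2n-1})$, let $\overline w$ be the periodic sequence of least possible
period which agrees with $w$ at $0,\dots,2n-1$. Period $2n$ is always possible, so
$\overline w$ is well defined and lies in $\Per$.

\begin{lemma}[Repeated windows]\label{lem:window}
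If $x^{(k)}=x^{(l)}=w$ with $0\leq k<l\leq n$, then $L^k\overline w=L^l\overline w$.
\end{lemma}

\begin{proof}
Let $q=l-k$. For $0\leq i<2n-q$ we have $w_{i+q}=x_{i+q-l}=x_{i-k}=w_i$. Thus $w$ has a
$q$-periodic extension, and the least period $p$ of $\overline w$ satisfies
$p\leq q\leq n$. The same identity shows that the $p$-periodic sequences $L^q\overline w$
and $\overline w$ agree at $0,\dots,n-1$. They are therefore equal.
\end{proof}

\subsection{Sampling a window}

\begin{proof}[Proof of Proposition~\ref{prop:per}]
For $J\subseteq\{0,\dots,n\}$, record the windows of $x$ indexed by $J$, with their
multiplicities, in the set
\[
\Lambda_J(x)=\big\{(w,r):\ 1\leq r\leq\#\{k\in J:x^{(k)}=w\}\big\}
\subseteq\{\pm1\}^{2n}\times\{1,\dots,n+1\}.
\]
It has exactly $|J|$ elements and increases with $J$. Choose a uniformly random linear
order on $\{\pm1\}^{2n}\times\{1,\dots,n+1\}$. Given $x\in\Omega$, let $(w,r)$ be the least
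element of $\Lambda_{\{1,\dots,n\}}(x)$, and set
\[
f(x)=L^k\overline w,\qquad\text{where $k\in\{0,\dots,n\}$ is any index with $x^{(k)}=w$.}
\]
By Lemma~\ref{lem:window}, the choice of $k$ does not matter. Since $f(x)_0=w_k=x_0$, we
have (i).

For (ii), suppose that $y$ follows $x$. Then $y^{(k)}=x^{(k-1)}$ for $1\leq k\leq n$. So
each of the two sets
\[
\Lambda_{\{1,\dots,n\}}(x)\qquad\text{and}\qquad
\Lambda_{\{1,\dots,n\}}(y)=\Lambda_{\{0,\dots,n-1\}}(x)
\]
omits just one of the $n+1$ elements of $\Lambda_{\{0,\dots,n\}}(x)$. With probability at
least $1-2/(n+1)$, the least of these $n+1$ elements, say $(w,r)$, belongs to both sets,
and is then the least element of both. In that event pick $1\leq k\leq n$ with
$y^{(k)}=w$. Then $x^{(k-1)}=w$, so $f(x)=L^{k-1}\overline w$ and
$f(y)=L^k\overline w=Lf(x)$.
\end{proof}

\section{Application to the stability rate and radius}\label{sec:rate}

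We use the conventions of \cite[Section 7]{DV}. Let $B_S(r)$ be the ball of radius $r$ in
$\Gamma$ for the word metric of $S=\{a,t\}$.

\begin{definition}\label{def:rate}
The \emph{local defect} of a map $\varphi:B_S(r)\to U(d)$ is the maximum of
$\hs{\varphi(gh)-\varphi(g)\varphi(h)}$ over $g,h,gh\in B_S(r)$. Its \emph{global defect}
is the infimum of $\max_{g\in S}\hs{\varphi(g)-\pi(g)}$ over representations
$\pi:\Gamma\to U(d)$. The \textbf{\emph{stability rate}} $\SRate^{S,r}_\Gamma(\kappa)$ is
the supremum of those $\theta\in[0,2]$ for which, in every dimension, local defect less
than $\theta$ implies global defect less than $\kappa$. The
\textbf{\emph{stability radius growth}} $\SRad^S_\Gamma(u)$ is the least $r$ with
$\SRate^{S,r}_\Gamma(1/u)>0$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $M,\eps$ be the parameters of Theorem~\ref{thm:main} for the error $\kappa/2$. Let
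$r\geq4M$, and let $\varphi:B_S(r)\to U(d)$ have local defect less than
$\theta=\eps/(12M)$. Then $\hs{\varphi(1)-1}\leq\theta$, and
$\hs{\varphi(g^{-1})-\varphi(g)^{-1}}\leq2\theta$ for $g\in S$. Consider a word of length
$\ell\leq r$ in $a^{\pm1},t^{\pm1}$ which is trivial in $\Gamma$. Telescoping along its
prefixes shows that its value at $A=\varphi(a)$, $T=\varphi(t)$ is within $3\ell\theta$ of
$1$.

The relator $a^2$ and the group commutators of $a$ with $t^{-i}at^i$, $0\leq i<M$, have
length at most $4M$. Also $\hs{[X,Y]}=\hs{XYX^{-1}Y^{-1}-1}$ for unitaries $X,Y$. So $A,T$
satisfy the hypotheses of Theorem~\ref{thm:main}, and $\varphi$ has global defect at most
$\kappa/2$. Hence $\SRate^{S,r}_\Gamma(\kappa)\geq\theta=\kappa/(1680M^3)$. Since
$M\leq300\kappa^{-2}$ for $\kappa\leq2$, both assertions follow.
\end{proof}

\end{document}
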